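# The exact convergence rate of alternating minimization for conditional graph entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harangi, Niu and Bai proved that an alternating minimization converges to the conditional graph entropy. Yuan, Guo, Huang and Jin later obtained the rate $O(1/n)$. We prove that the error $\varepsilon_n$ is $O(1/n^2)$ on every instance and from every interior starting point, with no uniqueness or nondegeneracy assumption. More precisely, either $\varepsilon_n$ decays geometrically, or $n^2\varepsilon_n$ tends to a positive constant given by an explicit quadratic program. Which case occurs depends only on the instance. A simple pruning schedule makes the convergence geometric on every instance. The results also cover the Blahut algorithms for rate–distortion and Wyner–Ziv coding.

## 1. The algorithm and previous results

Let $p_{xy}$ be a distribution on a finite set $\mathcal X\times\mathcal Y$ with positive marginals $p_x,p_y$, and put $P_x(y)=p_{xy}/p_x$. Let $\mathcal J$ be a finite set, and let $w_{jx}\ge0$ be weights such that each $x$ has some $w_{jx}>0$. Logarithms are natural. For a vector $t\ge0$ write
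$$t^{P_x}=\prod_{y:\,p_{xy}>0}t_y^{P_x(y)}.$$
Call $r=(r_{jy})\ge0$ *feasible* if $\sum_jr_{jy}=1$ for all $y$. Define
$$A_x(r)=\sum_jw_{jx}r_j^{P_x},\qquad f(r)=-\sum_xp_x\log A_x(r),$$
and let $f^*$ be the minimum of $f$ over feasible points. The algorithm is $r^{(n+1)}=Tr^{(n)}$, where
$$(Tr)_{jy}=\sum_x\frac{p_{xy}}{p_y}\,q_r(j|x),\qquad q_r(j|x)=\frac{w_{jx}r_j^{P_x}}{A_x(r)}.$$
Its error is $\varepsilon_n=f(r^{(n)})-f^*$.

If $\mathcal J$ is the family of maximal independent sets of a graph $G$ on $\mathcal X$ and $w_{jx}=1_{x\in j}$, then $f^*=H_G(X|Y)$ and $T$ is the alternating minimization step of [1]. The value $\varphi(q^{(n)},r^{(n)})$ studied there lies between $f(r^{(n)})$ and $f(r^{(n-1)})$, so our rates and limiting constant apply to it too.

Other weights give other classical algorithms. With $|\mathcal Y|=1$ one obtains EM for mixture weights and Blahut's rate–distortion algorithm at a fixed slope [3]. Taking $\mathcal J$ to be the set of reconstruction maps on $\mathcal Y$, with exponential weights, gives the Wyner–Ziv algorithm of [4].

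**Known results for conditional graph entropy.**

* Harangi, Niu and Bai [1, Theorem 2] proved $\varepsilon_n\to0$, following Csiszár and Tusnády [5]. For $|\mathcal Y|=1$ they also sketched a non-rigorous argument for geometric convergence.
* Yuan, Guo, Huang and Jin [2] proved convergence of the iterates and an $O(1/n)$ rate for alternating minimization on a class of problems containing this one. This is the best general rate I know of.

**Related results.**

* For channel capacity, Arimoto [6] proved the rate $O(1/n)$, and geometric convergence to a unique interior optimum.
* For channels of full row rank, Nakagawa, Takei, Hara and Watabe [7] divided the inputs into three types and proved geometric convergence when the degenerate type is absent. In the degenerate case they found order-$1/n$ behaviour for a second-order truncation of the iteration, for suitable initial vectors. They also gave a conditional $O(1/n^2)$ bound for the value. Our three types of blocks are modelled on theirs.
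* Q. Wang [8] computed the local geometric rate at a nondegenerate interior fixed point, without side information.
* Chen and So [9] proved geometric convergence of entropic gradient methods under strict complementarity, a Łojasiewicz condition and a locally Lipschitz gradient.
* G. Wang [10] proved a sharp rate for Sinkhorn's algorithm in its degenerate case.

Here the optimum may be non-unique, strict complementarity may fail, and $f$ need not be differentiable at the optimum.

## 2. New results

### Blocks

Call a coordinate $(j,y)$ *relevant* if $w_{jx}p_{xy}>0$ for some $x$. The other coordinates affect neither $f$ nor $T$ and vanish after one step, so we discard them. **Throughout, $r^{(0)}$ is any feasible point that is positive exactly on the relevant coordinates.** This includes every starting point allowed in [1, Theorem 2].

For each $j$, form the bipartite graph with edges $\{xy:w_{jx}p_{xy}>0\}$. A *block* $k$ consists of an index $j$ and a connected component $(X_k,Y_k)$ of this graph that has an edge. Put $r_k=(r_{jy})_{y\in Y_k}$ and $w_{kx}=w_{jx}1_{x\in X_k}$. The formulas for $A$, $q_r$ and $T$ hold with $k$ in place of $j$, where terms with $x\notin X_k$ are zero. If all $p_{xy}>0$, the blocks are simply the indices $j$ with nonzero weights.

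Section 3 proves the following preliminary facts. The iterates converge to a minimizer $r^*$, and the vector $a=A(r^*)$ is the same for all minimizers. For $t\in\mathbb R_+^{Y_k}$ put
$$\ell(t)=\sum_{y\in Y_k}p_yt_y,\qquad \tau_k(t)=\sum_{x\in X_k}\frac{p_xw_{kx}}{a_x}\,t^{P_x}.$$
On the simplex $\ell(t)=1$, the function $\tau_k$ has a unique maximizer $t_k$. This maximizer is positive, and the maximum $\rho_k$ lies in $(0,1]$. There are three types of blocks:

* $k$ is **used** if $r_k\ne0$ at some minimizer $r$. Then $\rho_k=1$. Let $S$ be the set of used blocks.
* $k$ is **borderline** if $\rho_k=1$ but $k\notin S$. Let $B$ be the set of borderline blocks.
* $k$ is **slack** if $\rho_k<1$. Let $\rho$ be the largest such $\rho_k$, or $0$ if there is none.

The types depend only on the instance. The limit has the form $r^*_k=\lambda_k^*t_k$, with $\lambda_k^*>0$ exactly for $k\in S$.

### The constants

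Define
$$v_k(x)=\frac{w_{kx}t_k^{P_x}}{a_x},\qquad \pi_k(x,y)=\frac{p_{xy}v_k(x)}{\rho_k}.$$
Then $\pi_k$ is a probability distribution on $X_k\times Y_k$. Write $E_k$ for its expectation, and put $\langle z,z'\rangle_p=\sum_xp_xz(x)z'(x)$. If $\rho_k=1$, then $E_kz=\langle v_k,z\rangle_p$ for $z\in\mathbb R^{\mathcal X}$.

The two conditional expectations under $\pi_k$ are the mutually adjoint operators
$$(Pu)(x)=\sum_yP_x(y)u(y),\qquad (P_k^*z)(y)=\sum_x\pi_k(x|y)z(x).$$
Since blocks are connected, $P_k^*P$ and $G_k=PP_k^*$ are irreducible stochastic matrices with positive diagonal. They are self-adjoint and positive semidefinite in $L^2(\pi_k)$. Hence they have norm less than $1$ on functions of mean zero.

On the space $V=\{z\in\mathbb R^{\mathcal X}:E_kz=0\text{ for all }k\in S\}$ define
$$Q(z,z')=\sum_{k\in S}\lambda_k^*\,E_k\big[z\,(I-G_k)^{-1}z'\big],$$
where the inverse acts on mean-zero functions on $X_k$. Put
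$$\kappa=\tfrac12\min\{Q(z,z):z\in V,\ E_kz\ge1\text{ for all }k\in B\}.\tag{1}$$

Finally, define an operator on families $\phi=(\phi_k)_{k\in S}$, with $\phi_k\in\mathbb R^{Y_k}$, by
$$(\mathcal L\phi)_k=P_k^*\Big(P\phi_k-\sum_{l\in S}\lambda_l^*v_lP\phi_l\Big).\tag{2}$$
Its eigenvalues lie in $[0,1]$ and include $0$ (Section 5). Let $\sigma$ be the largest eigenvalue below $1$.

### Statements

Write $z_n(x)=A_x(r^{(n)})/a_x-1$. Implied constants may depend on the instance and on $r^{(0)}$.

**Theorem 1.** *For every instance and every starting point, $\varepsilon_n=O(n^{-2})$. More precisely:*

**(a)** *If $B\ne\emptyset$, then (1) has a unique minimizer $\hat z$, we have $0<\kappa<\infty$, and*
$$n^2\varepsilon_n\to\kappa,\qquad nz_n\to\hat z,\qquad \|r^{(n)}-r^*\|=\Theta(1/n).$$

**(b)** *If $B=\emptyset$, then for every $\beta\in(0,1)$ with $\beta\ge\max(\sigma^2,\rho)$ there are $c,C>0$ such that*
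$$c\rho^n\le\varepsilon_n\le C\beta^n\qquad(n\ge1).$$

**(c)** *The computable quantity $U_n=\max_{k,y}\log(r^{(n+1)}_{ky}/r^{(n)}_{ky})$ satisfies $\varepsilon_n\le U_n=O(n^{-2})$. It decays geometrically if $B=\emptyset$.*

Thus on any fixed instance, accuracy $\varepsilon$ is reached and certified in $O(\varepsilon^{-1/2})$ steps, where the previous bound for reaching it was $O(\varepsilon^{-1})$.

When $|\mathcal Y|=1$ we have $Q=\langle\cdot,\cdot\rangle_p$, so $\kappa$ does not depend on the starting point. If in addition all sets are used, then $\mathcal L=I-N^{\top}$ for the matrix $N$ of [1, Section V]. Let $\lambda_{\min}$ be the least nonzero eigenvalue of $N$. For $\lambda_{\min}<1$, part (b) proves the rate $O((1-\lambda_{\min})^{2n})$ sketched in [1]. That sketch also asserts that unused sets decay geometrically. By part (a) and Proposition 3 below, this assertion is false in general.

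Deleting small variables to speed up the iteration was proposed in [1, 2]. The following schedule always yields geometric convergence, and it needs no knowledge of the block types.

**Theorem 2.** *For $n=2,4,8,\dots$, do the following. Advance the main iteration to $r^{(n)}$. In a copy of $r^{(n)}$, set to zero every block with $\ell(r_k^{(n)})<n^{-1/2}$. If $f$ is finite at the copy, apply $T$ to the copy $n$ times.*

*On every instance, the best feasible point found within $m$ applications of $T$ has error $O(\gamma^m)$ for some $\gamma<1$.*

The exponent $2$ is optimal, and the constants must depend on the instance.

**Proposition 3.** *Let $G$ be the path on four vertices and let $X$ be uniform. Start by letting each vertex choose uniformly among the maximal independent sets containing it.*

1. *Without side information, $\varepsilon_n=-\frac12\log(1-(n+4)^{-2})$.*
2. *For each $n\ge4$ there is a binary $Y$ for which $\varepsilon_n\ge1/(64n)$.*

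## 3. The set of minimizers

Let $\Omega=\{r\ge0:\sum_k\ell(r_k)=1\}$. For $s,r\in\Omega$ define the relative entropy
$$D(s\|r)=\sum_{k,y}p_ys_{ky}\log\frac{s_{ky}}{r_{ky}}.$$
The first lemma is standard (compare [1, 2, 5]). We include a proof because we use it on $\Omega$.

**Lemma 4.** *If $r\in\Omega$ and $f(r)<\infty$, then $f(r)-f(Tr)\ge D(Tr\|r)$. The minimum of $f$ on $\Omega$ is $f^*$, and every minimizer $s$ is a feasible fixed point of $T$. If $D(s\|r)<\infty$, then*
$$f(r)-f^*\le D(s\|r)-D(s\|Tr).\tag{3}$$

*Proof.* Put $r'=Tr$. Summing only over $k$ with $q_r(k|x)>0$, Jensen's inequality gives
$$\log\frac{A_x(r')}{A_x(r)}\ge\log\sum_kq_r(k|x)(r_k'/r_k)^{P_x}\ge\sum_{k,y}q_r(k|x)P_x(y)\log\frac{r'_{ky}}{r_{ky}}.$$
Averaging over $x$ proves the first claim. Hence minimizers on $\Omega$ are fixed points, and they are feasible because every $Tr$ is. Conversely, the relevant part of a feasible point with finite $f$ can be scaled up into $\Omega$ without increasing $f$. So the two minima agree.

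The distributions $p_{xy}q_s(k|x)$ and $p_{xy}q_r(k|x)$ have $(k,y)$-marginals $p_ys_{ky}$ and $p_y(Tr)_{ky}$. By data processing,
$$D(s\|Tr)\le\sum_{x,k}p_xq_s(k|x)\log\frac{q_s(k|x)}{q_r(k|x)}=D(s\|r)+f^*-f(r).\qquad\square$$

The iterates are positive, and Lemma 4 gives $\varepsilon_n\downarrow0$. Any cluster point $r^*$ is therefore a minimizer. The sequence $D(r^*\|r^{(n)})$ is nonincreasing and tends to $0$ along a subsequence, so $r^{(n)}\to r^*$. For every minimizer $s$, the sequence $D(s\|r^{(n)})$ is bounded. Hence the support of $r^*$ contains that of $s$.

Put $a=A(r^*)$. Each $A_x$ is concave, so for $r\in\Omega$ and $0\le\eta<1$,
$$f^*\le-\sum_xp_x\log\big((1-\eta)a_x+\eta A_x(r)\big).$$
Differentiating at $\eta=0$ gives $\sum_xp_xA_x(r)/a_x\le1$. Taking $r$ supported on one block shows that $h_k:=\ell-\tau_k\ge0$. This is the dual feasibility condition of [1].

For $r\in\Omega$ put $z(x)=A_x(r)/a_x-1$. Then $\sum_kh_k(r_k)=-\sum_xp_xz(x)$, and so
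$$f(r)-f^*=\sum_kh_k(r_k)+\sum_xp_x\big(z(x)-\log(1+z(x))\big).\tag{4}$$
Every term is nonnegative. In particular, all minimizers have $A(r)=a$.

**Lemma 5.** *On the simplex $\ell(t)=1$, the function $\tau_k$ has a unique maximizer $t_k$, which is positive. There is $c>0$ such that*
$$\rho_k-\tau_k(t)\ge c\|t-t_k\|^2$$
*on this simplex. The $Y$-marginal of $\pi_k$ is $p_yt_{ky}$.*

*Proof.* Let $t$ be a maximizer and suppose that its zero set $Z$ is nonempty. Since $Z\ne Y_k$ and the block is connected, some $x\in X_k$ has $0<P_x(Z)<1$. Then $\tau_k(t+\eta1_Z)\ge\rho_k+c'\eta^{P_x(Z)}$ for some $c'>0$. By homogeneity, $\tau_k(t+\eta1_Z)\le\rho_k(1+\eta)$. These bounds conflict for small $\eta>0$, so $t$ is positive.

The second derivative of $\tau_k$ at $t$ in direction $u$ is
$$-\sum_{x\in X_k}\frac{p_xw_{kx}}{a_x}\,t^{P_x}\operatorname{Var}_{P_x}(u/t).$$
By connectedness, it vanishes only if $u/t$ is constant. It is therefore negative definite on $\{\ell(u)=0\}$. Concavity now gives uniqueness, and compactness extends the local quadratic bound to the whole simplex.

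The Lagrange condition at $t_k$ says that $\sum_xp_{xy}v_k(x)$ is proportional to $p_yt_{ky}$. This is the last claim. $\square$

By (4) and Lemma 5, the minimizers of $f$ are exactly the points $(\lambda_kt_k)_k$ with $\lambda$ in the polytope
$$\Lambda=\Big\{\lambda\ge0:\ \sum_k\lambda_kv_k=\mathbf 1,\ \ \lambda_k=0\text{ for slack }k\Big\}.$$
The normalization $\sum_k\lambda_k=1$ follows by averaging over $p$. Since $r^*$ has maximal support, $\lambda_k^*>0$ exactly for $k\in S$. We will often use the identity
$$\sum_{k\in S}\lambda_k^*v_k=\mathbf 1.\tag{5}$$
It implies $Q(z,z)\ge\sum_{k\in S}\lambda_k^*E_kz^2=\|z\|_p^2$, so $Q$ is an inner product on $V$.

## 4. The bound $O(n^{-2})$

We use Hoffman's theorem [11]: for a fixed solvable finite system of linear equations and inequalities, the distance from any point to the solution set is at most a constant times its largest constraint violation. Deriving rates from such error bounds follows the approach of Luo and Tseng [12].

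Let $d(r)$ be the minimum of $D(s\|r)$ over all minimizers $s$.

**Lemma 6.** *For each $c_0>0$ there is $C$ with the following property. Suppose $r\in\Omega$ and $r_{ky}\ge c_0$ for all $k\in S$ and $y\in Y_k$. Then, with $\varepsilon=f(r)-f^*$,*
$$\|z\|+\sum_{k\in B}\ell(r_k)\le C\sqrt\varepsilon,\qquad d(r)\le C\varepsilon+\sum_{k\in B}\ell(r_k).$$

*Proof.* By (5) the used blocks cover $\mathcal X$, so $\varepsilon$ is bounded on the set of such $r$. The vector $z$ is also bounded, so (4) gives $z=O(\sqrt\varepsilon)$.

Put $m_k=\ell(r_k)\le1$. Lemma 5 and homogeneity give
$$\varepsilon\ge h_k(r_k)\ge(1-\rho_k)m_k+c\|r_k-m_kt_k\|^2.$$
Thus $m_k=O(\varepsilon)$ for slack $k$, and $r_k=m_kt_k+O(\sqrt\varepsilon)$ for all $k$.

The function $t\mapsto t^{P_x}$ is bounded on the simplex and differentiable at $t_k$. Hence $t^{P_x}-t_k^{P_x}=O(\|t-t_k\|)$ on the whole simplex. By homogeneity, $r_k^{P_x}=m_kt_k^{P_x}+O(\sqrt\varepsilon)$. Consequently
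$$\sum_km_kv_k=\mathbf 1+O(\sqrt\varepsilon).$$

So $m$ violates the system defining $\Lambda$ by $O(\sqrt\varepsilon)$. Hoffman's theorem gives a minimizer $s$ with $\|s-r\|=O(\sqrt\varepsilon)$. Since $s$ vanishes on $B$, the first bound follows.

For the second bound, use the scalar inequality $s\log(s/r)-s+r\le(s-r)^2/r$:
$$D(s\|r)\le\sum_{k\in S}\sum_yp_y\frac{(s_{ky}-r_{ky})^2}{c_0}+\sum_{k\notin S}m_k=O(\varepsilon)+\sum_{k\in B}m_k.\qquad\square$$

The iterates satisfy the hypothesis of Lemma 6 with a fixed $c_0$. Put $d_n=d(r^{(n)})$. By (3),
$$d_{n+1}\le d_n-\varepsilon_n.\tag{6}$$
Lemma 6 gives $\varepsilon_n\ge cd_n^2$ for some $c>0$. Hence $1/d_{n+1}\ge1/d_n+c$ as long as $d_{n+1}>0$, and so $d_n=O(1/n)$. By monotonicity,
$$n\varepsilon_{2n}\le\sum_{i=n}^{2n-1}\varepsilon_i\le d_n.$$
Together with Lemma 6, this proves
$$\varepsilon_n=O(n^{-2}),\qquad z_n=O(1/n),\qquad \ell(r_k^{(n)})=O(1/n)\quad(k\in B).\tag{7}$$

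If $B=\emptyset$, Lemma 6 gives $\varepsilon_n\ge cd_n$ instead. Then $d_n$, $\varepsilon_n$ and $z_n$ all decay geometrically.

**Proof of Theorem 2.** Used blocks have masses $\ell(r_k^{(n)})$ bounded away from zero. All other blocks have mass $O(1/n)$, by (4) and (7). So for large $n$ the copy retains exactly the used blocks.

The map $T$ is invariant under scaling, so we may normalize the copy to a point $\tilde r\in\Omega$. These points tend to $r^*$, so $D(r^*\|\tilde r)\le1$ for large $n$. By (3), this bound persists along the orbit of $\tilde r$. Hence Lemma 6 applies on that orbit with a constant independent of $n$.

The borderline blocks vanish on the orbit. By Lemma 6 and (3), each step therefore multiplies $d$ by at most a fixed $\gamma_0<1$. After $n$ steps the error is at most $\gamma_0^n$. At most $3n$ applications of $T$ have been made by the end of this round, and the theorem follows. $\square$

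## 5. The dynamics of the blocks

We repeatedly use an elementary fact.

**(E)** Suppose $x_n,y_n\ge0$ and $x_{n+1}\le\gamma x_n+y_n$ for large $n$, where $0\le\gamma<1$. If $y_n$ is $O(n^{-s})$, is $o(1)$, or decays geometrically, then $x_n$ has the same property.

This follows by unrolling the recursion.

Write
$$\theta_{k,n}=\log(r_k^{(n)}/t_k)=\log\lambda_{k,n}+u_{k,n},$$
where $\lambda_{k,n}>0$ is a scalar and $E_ku_{k,n}=0$. By the last part of Lemma 5, the iteration takes the exact form
$$\theta_{k,n+1}=\log\rho_k+\log P_k^*\Big(\frac{\exp P\theta_{k,n}}{1+z_n}\Big),\qquad 1+z_n=\sum_kv_k\exp P\theta_{k,n}.\tag{8}$$

The next lemma controls the shape of a block even when its mass tends to zero. This is what lets us linearize although $f$ is not differentiable.

**Lemma 7.** *For every block, $u_{k,n}=O(1/n)$. If $B=\emptyset$, then $u_{k,n}$ decays geometrically.*

*Proof.* Put $M=P_k^*P$, $\vartheta_n=\theta_{k,n}-n\log\rho_k$ and $\eta_n=\max_x|\log(1+z_n(x))|$. By (8) and Jensen's inequality, coordinatewise,
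$$M\vartheta_n-\eta_n\le\vartheta_{n+1}\le\max\vartheta_n+\eta_n.$$
Choose $m$ such that all entries of $M^m$ are at least some $c\in(0,1)$. With $\operatorname{osc}=\max-\min$, we have $M^m\vartheta\ge\min\vartheta+c\operatorname{osc}\vartheta$. Iterating the two bounds gives
$$\operatorname{osc}\vartheta_{n+m}\le(1-c)\operatorname{osc}\vartheta_n+2\sum_{i=n}^{n+m-1}\eta_i.$$
Apply (E) on each residue class modulo $m$, using the bounds on $z_n$ from Section 4. Finally, $\|u_{k,n}\|_\infty\le\operatorname{osc}\vartheta_n$. $\square$

Expanding (8) and separating the mean from the mean-zero part gives
$$\log\frac{\lambda_{k,n+1}}{\lambda_{k,n}}=\log\rho_k-E_kz_n+O(n^{-2}),\tag{9}$$
$$u_{k,n+1}=P_k^*(Pu_{k,n}-z_n)+E_kz_n+O(n^{-2}).\tag{10}$$
The remainders are $O(\|u_{k,n}\|^2+\|z_n\|^2)$, so they decay geometrically if $B=\emptyset$. We also have the exact formulas
$$\ell(r_k^{(n)})=\lambda_{k,n}E_ke^{u_{k,n}},\qquad h_k(r_k^{(n)})=\lambda_{k,n}\big(E_ke^{u_{k,n}}-\rho_kE_ke^{Pu_{k,n}}\big).\tag{11}$$
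Thus $\lambda_{k,n}\to\lambda_k^*$ for $k\in S$, and $\lambda_{k,n}=O(1/n)$ for $k\in B$. By (9), $\lambda_{k,n}$ decays geometrically for slack $k$.

### The used blocks

Put
$$\phi_n=(\theta_{k,n}-\log\lambda_k^*)_{k\in S},\qquad b_n=\sum_{k\notin S}v_k\exp P\theta_{k,n}.$$
Both tend to zero. By (8), $\phi_{n+1}=\Phi(\phi_n,b_n)$, where
$$\Phi(\phi,b)_k=\log P_k^*\Big(\frac{\exp P\phi_k}{b+\sum_{l\in S}\lambda_l^*v_l\exp P\phi_l}\Big).$$
By (5), the map $\Phi$ is analytic near $(0,0)$ and vanishes at that point. Its derivative in $\phi$ there is the operator $\mathcal L$ of (2).

Use the inner product $\langle\phi,\phi'\rangle=\sum_{k\in S}\lambda_k^*E_k[\phi_k\phi_k']$. Then
$$\langle\phi',\mathcal L\phi\rangle=\sum_xp_x\operatorname{Cov}\big(P\phi_k'(x),P\phi_k(x)\big),$$
where for each $x$ the index $k$ is random with probabilities $\lambda_k^*v_k(x)$. So $\mathcal L$ is self-adjoint and positive semidefinite, and it annihilates the constant family. Moreover,
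$$\langle\phi,\mathcal L\phi\rangle=\sum_{k\in S}\lambda_k^*E_k(P\phi_k)^2-\Big\|\sum_{k\in S}\lambda_k^*v_kP\phi_k\Big\|_p^2\le\|\phi\|^2.$$
By connectedness of the blocks, equality holds exactly when each $\phi_k$ is a constant $c_k$ and
$$\sum_{k\in S}\lambda_k^*c_kv_k=0.\tag{12}$$
These families form $\ker(I-\mathcal L)$. On its orthogonal complement, $\mathcal L$ has norm $\sigma<1$.

**Lemma 8.** *We have $\phi_{n+1}-\phi_n=O(n^{-2})$, and hence $\phi_n=O(1/n)$.*

*Proof.* Put $\Delta_n=\phi_{n+1}-\phi_n$. A borderline term of $b_n$ has size $O(1/n)$ and changes by a factor $1+O(1/n)$ in one step. Slack terms decay geometrically. Hence $b_{n+1}-b_n=O(n^{-2})$, and the mean value theorem gives
$$\Delta_{n+1}=\mathcal L\Delta_n+o(\|\Delta_n\|)+O(n^{-2}).$$
For a fixed $c\in\ker(I-\mathcal L)$, equations (9) and (12) give
$$\langle c,\Delta_n\rangle=-\Big\langle\sum_{k\in S}\lambda_k^*c_kv_k,\,z_n\Big\rangle_p+O(n^{-2})=O(n^{-2}).$$
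Therefore $\|\Delta_{n+1}\|\le(\sigma+o(1))\|\Delta_n\|+O(n^{-2})$, and (E) applies. The second claim follows by summation, since $\phi_n\to0$. $\square$

## 6. Proof of Theorem 1(a)

**Step 1: the program (1) is feasible.** Suppose it is not. By Gordan's theorem of the alternative, some convex combination $\sum_{k\in B}\mu_kv_k$ is orthogonal to $V$ in $\langle\cdot,\cdot\rangle_p$. It therefore equals $\sum_{k\in S}c_kv_k$ for some reals $c_k$. Extend $\mu$ and $c$ by zero. Then $\lambda^*+\eta(\mu-c)\in\Lambda$ for small $\eta>0$. This minimizer uses a block of $B$, a contradiction.

So (1) has a unique minimizer $\hat z$, and $\hat z\ne0$. For $k\in B$ define $g_k\in V$ by requiring $Q(g_k,z)=E_kz$ for all $z\in V$. The Karush–Kuhn–Tucker conditions give
$$\hat z=\sum_{k\in B}\alpha_kg_k,\qquad \alpha_k\ge0,\qquad \alpha_k(E_k\hat z-1)=0.\tag{13}$$

**Step 2: the borderline masses determine $z_n$.** Let $k\in S$. By Lemma 8, both $\log\lambda_{k,n}$ and $u_{k,n}$ have increments $O(n^{-2})$. So (9) and (10) give
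$$E_kz_n=O(n^{-2}),\qquad (I-P_k^*P)u_{k,n}=-P_k^*z_n+O(n^{-2}).$$
The orthogonal projection $\bar z_n$ of $z_n$ onto $V$ therefore satisfies $\bar z_n=z_n+O(n^{-2})$.

Put $\zeta_{k,n}=(I-G_k)^{-1}\bar z_n$ on $X_k$. Then $(I-P_k^*P)P_k^*\zeta_{k,n}=P_k^*\bar z_n$. Inverting $I-P_k^*P$ on mean-zero functions gives
$$u_{k,n}=-P_k^*\zeta_{k,n}+O(n^{-2}),\qquad Pu_{k,n}=\bar z_n-\zeta_{k,n}+O(n^{-2}).\tag{14}$$

Now expand the second equation of (8), using $\lambda_{k,n}-\lambda_k^*=O(1/n)$:
$$z_n=\sum_{k\in S}(\lambda_{k,n}-\lambda_k^*)v_k+\sum_{k\in S}\lambda_k^*v_kPu_{k,n}+\sum_{k\in B}\lambda_{k,n}v_k+O(n^{-2}).$$
Substituting (14) and using (5), we get
$$\sum_{k\in S}\lambda_k^*v_k\zeta_{k,n}=\sum_{k\in S}(\lambda_{k,n}-\lambda_k^*)v_k+\sum_{k\in B}\lambda_{k,n}v_k+O(n^{-2}).$$
Pair this with a fixed $z\in V$ in $\langle\cdot,\cdot\rangle_p$. The result is
$$Q(z,\bar z_n)=\sum_{k\in B}\lambda_{k,n}E_kz+O(n^{-2}).$$
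By the definition of $g_k$, this means
$$\bar z_n=\sum_{k\in B}\lambda_{k,n}g_k+O(n^{-2}).\tag{15}$$

**Step 3: the error is a quadratic form.** By (11), blocks outside $S$ contribute $O(n^{-3})$ to (4). For $k\in S$, equations (11) and (14) give
$$\begin{aligned}h_k(r_k^{(n)})&=\tfrac12\lambda_k^*E_k\big[u_{k,n}(I-P_k^*P)u_{k,n}\big]+O(n^{-3})\\&=\tfrac12\lambda_k^*E_k\big[\bar z_n(\zeta_{k,n}-\bar z_n)\big]+O(n^{-3}).\end{aligned}$$
These terms sum to $\frac12Q(\bar z_n,\bar z_n)-\frac12\|\bar z_n\|_p^2+O(n^{-3})$. The second sum in (4) equals $\frac12\|\bar z_n\|_p^2+O(n^{-3})$. Hence
$$\varepsilon_n=\tfrac12Q(\bar z_n,\bar z_n)+O(n^{-3}).\tag{16}$$

**Step 4: the limit.** For $k\in B$ and $n\ge1$ put $\nu_{k,n}=n\lambda_{k,n}$. These numbers are positive and bounded. Put $\xi_n=\sum_{k\in B}\nu_{k,n}g_k$, so that $\xi_n=nz_n+O(1/n)$ by (15). Equation (9) becomes
$$\log\frac{\nu_{k,n+1}}{\nu_{k,n}}=\frac{1-Q(g_k,\xi_n)}{n}+O(n^{-2}).\tag{17}$$

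This is a perturbed Lotka–Volterra system in the time variable $\log n$. (A similar mechanism produces the maximum-margin limit of gradient descent on separable data [13], which suggested the form of (1).) We use Volterra's classical Lyapunov function
$$W_n=\sum_{k\in B}(\nu_{k,n}-\alpha_k\log\nu_{k,n}),$$
which is bounded below. By (17) and (13),
$$\begin{aligned}W_{n+1}-W_n&=\frac1n\sum_{k\in B}(\nu_{k,n}-\alpha_k)\big(1-Q(g_k,\xi_n)\big)+O(n^{-2})\\&=\frac1n\Big[\sum_{k\in B}\nu_{k,n}(1-E_k\hat z)-\|\xi_n-\hat z\|_Q^2\Big]+O(n^{-2}).\end{aligned}$$
Since $E_k\hat z\ge1$ for $k\in B$, summation gives
$$\sum_n\frac1n\|\xi_n-\hat z\|_Q^2<\infty.\tag{18}$$

By (17), $\|\xi_{n+1}-\xi_n\|_Q\le C/n$ for some $C>0$. Fix $\eta>0$. If $\|\xi_n-\hat z\|_Q\ge2\eta$, then $\|\xi_i-\hat z\|_Q\ge\eta$ for all $i$ with $n\le i\le(1+\eta/C)n$. These indices contribute at least $\eta^2\log(1+\eta/C)$ to (18). The tails of (18) tend to zero, so this happens for only finitely many $n$. Thus $\xi_n\to\hat z$.

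It follows that $nz_n\to\hat z$, and (16) gives $n^2\varepsilon_n\to\kappa$. Lemma 8 and the bounds on the unused blocks give $\|r^{(n)}-r^*\|=O(1/n)$. Since $\hat z\ne0$, the sum $\sum_{k\in B}\nu_{k,n}$ is bounded away from zero. This gives the matching lower bound. $\square$

## 7. Proof of Theorem 1(b) and (c)

**Part (b).** Here $z_n$, $u_{k,n}$ and the remainders in (9) decay geometrically. So (9) gives $\lambda_{k,n}=\Theta(\rho_k^n)$. For slack blocks we have $(1-\rho_k)\ell\le h_k\le\ell$, so
$$h_k(r_k^{(n)})=\Theta(\rho_k^n).\tag{19}$$
By (4), this proves the lower bound.

We also have $b_n=O(\rho^n)$. The increments of $\phi_n$ decay geometrically, so $\phi_n=O(\eta^n)$ for some $\eta\in(0,1)$. By Taylor's theorem,
$$\phi_{n+1}=\mathcal L\phi_n+F_n,\qquad F_n=O(\|\phi_n\|^2+\rho^n).$$
Solve this recursion backwards from $\phi_n\to0$ on $\ker(I-\mathcal L)$, and forwards on the orthogonal complement. This gives
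$$\|\phi_n\|\le\sum_{i\ge n}\|F_i\|+\sigma^n\|\phi_0\|+\sum_{i<n}\sigma^{n-1-i}\|F_i\|.\tag{20}$$

Put $\gamma=\sqrt\beta$, so that $\sigma\le\gamma$ and $\rho<\gamma$. Increase $\eta$ slightly, if necessary, so that no number $\eta^{2^i}$ equals $\gamma$. Then (20) improves the bound $\phi_n=O(\eta^n)$ to $\phi_n=O(\max(\gamma,\eta^2)^n)$. After finitely many repetitions we reach $\phi_n=O(\gamma^n)$.

Finally, (8) gives $z_n=O(\|\phi_n\|+\rho^n)$, and (11) gives $h_k(r_k^{(n)})=O(\|\phi_n\|^2)$ for $k\in S$. By (4) and (19),
$$\varepsilon_n=O(\gamma^{2n}+\rho^n)=O(\beta^n).$$

**Part (c).** At $r=r^{(n)}$, the right side of (3) is an average of the numbers $\theta_{k,n+1}(y)-\theta_{k,n}(y)$, whose maximum is $U_n$. So $\varepsilon_n\le U_n$. We bound these increments for each type of block.

* For used blocks they are $O(n^{-2})$ by Lemma 8, and they decay geometrically if $B=\emptyset$.
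* For slack blocks they tend to $\log\rho_k<0$.
* For borderline blocks they are eventually negative, as we now show.

Let $k\in B$. By (10) and part (a),
$$(n+1)u_{k,n+1}=P_k^*P(nu_{k,n})-P_k^*\hat z+E_k\hat z+o(1).$$
Since $P_k^*P$ is a strict contraction on mean-zero functions, (E) shows that $nu_{k,n}$ converges. Hence $u_{k,n+1}-u_{k,n}=o(1/n)$. By (9),
$$\theta_{k,n+1}-\theta_{k,n}=-\frac{E_k\hat z+o(1)}{n},$$
which is eventually negative because $E_k\hat z\ge1$. $\square$

## 8. Proof of Proposition 3

Take the path with edges $12,23,34$. Its maximal independent sets are $\{1,3\}$, $\{2,4\}$ and $\{1,4\}$. For $0<\delta\le\frac12$ put
$$P_1=P_2=(1-\delta,\delta),\qquad P_3=P_4=(\delta,1-\delta),\qquad \mu=2\delta(1-\delta).$$

By symmetry, vertices $1$ and $4$ choose $\{1,4\}$ with a common probability $q_n$ at step $n$, and $q_0=\frac12$. Writing $q=q_n$, we have
$$r^{(n)}_{\{1,4\}}=\tfrac12(q,q),\qquad r^{(n)}_{\{1,3\}}=\tfrac12\big(1-(1-\delta)q,\ 1-\delta q\big),$$
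and $r^{(n)}_{\{2,4\}}$ is the reverse of $r^{(n)}_{\{1,3\}}$. Therefore
$$2A_1=2A_4=q+(1-(1-\delta)q)^{1-\delta}(1-\delta q)^{\delta},$$
$$2A_2=2A_3=(1-(1-\delta)q)^{\delta}(1-\delta q)^{1-\delta},$$
and $q_{n+1}=q_n/(2A_1)$.

Each of the three sets has one vertex in $\{1,2\}$ and one in $\{3,4\}$. By the AM–GM inequality, $t^{P_1}+t^{P_3}\le\sum_yt_y$. So $\sum_xp_xA_x(r)\le\frac12$ for every feasible $r$, and Jensen's inequality gives $f\ge\log2$. The point with $q=0$ attains this value. Hence
$$\varepsilon_n=-\tfrac12\log(4A_1A_3).$$

For $\delta=\frac12$ the variable $Y$ is independent of $X$, and the iteration is the one without side information. Here $2A_1=1+q/2$ and $2A_3=1-q/2$. So $q_n=2/(n+4)$, which proves the first claim.

For general $\delta$, the AM–GM inequality gives $2A_1\le1+\mu q$. The inequality $\log(1-s)\le-s-s^2/2$ gives $\log(2A_3)\le-\mu q-\mu q^2/4$. Therefore
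$$\frac1{q_n}\le2+\mu n,\qquad \varepsilon_n\ge\frac{\mu q_n^2}{8}.$$
For $n\ge4$ choose $\delta$ with $\mu=2/n$. Then $q_n\ge\frac14$, and so $\varepsilon_n\ge1/(64n)$. $\square$

This family also illustrates formula (1). The set $\{1,4\}$ is borderline and the other two sets are used. Each $G_k$ acts on mean-zero functions as multiplication by $(1-2\delta)^2$, and $\hat z=(1,-1,-1,1)$. Theorem 1(a) gives
$$\varepsilon_n\sim\frac{1}{8\delta(1-\delta)\,n^2}.$$
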